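\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\RR}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\moy}{-\mskip-19mu\int}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\step}[2]{\par\medskip\noindent{\it #1 step:} #2\par\smallskip\noindent}

\title{The closure of Stokes problems with an $L^2$-bounded drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
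\begin{document}
\maketitle

\begin{abstract}
We homogenize the Stokes equation with a Coriolis term $\curl(v_\ep)\times u_\ep$ in dimensions two and three, assuming only that $v_\ep$ is bounded in $L^2$. The limit is a Brinkman equation with a zero-order term $\Ga u\,\mu$, where $\mu$ is a finite measure which vanishes on sets of zero capacity and the matrix $\Ga$ satisfies $|\Ga\xi|^2\le\Ga\xi\cdot\xi$. Conversely, every such equation is a limit. Tartar's formula for the Brinkman term holds as soon as $|v_\ep|^2$ is equi-integrable, whereas a bound in $L^p$ with $p<2$ gives no information on the limit. This answers two questions of Briane and G\'erard. For the scalar model we prove that an $L^2$ bound leads to a local limit equation if and only if the dimension is at most five. The proofs rely on an energy identity for defect measures and on an estimate of potentials.
\end{abstract}
{\bf Keywords:} Homogenization - Stokes equation - Drift - Brinkman law - Capacity
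\par\medskip\noindent
{\bf Mathematics Subject Classification:} 35B27 - 76M50 - 31B15

\section{Introduction}
Tartar \cite{Ta1,Ta2} studied the effect of an oscillating Coriolis force on a viscous flow in a bounded domain $\Om$ of $\RR^N$ through the problem
\begin{equation}\label{Sto}
\left\{\begin{array}{rl}
-\De u_\ep+\curl(v_\ep)\times u_\ep+\nabla p_\ep=f&\text{in }\Om\\
\dv u_\ep=0&\text{in }\Om\\
u_\ep=0&\text{on }\partial\Om.
\end{array}\right.
\end{equation}
For $N=3$ and $v_\ep$ bounded in $L^3$, he showed that the limit equation contains a Brinkman term, whose matrix is symmetric and is computed from a linear corrector problem. Briane and G\'erard \cite{BG} proved that this remains true for $N=2$ when $|v_\ep|^2$ is equi-integrable. They obtained a parallel result for the scalar model
\begin{equation}\label{sca}
-\De u_\ep+b_\ep\cdot\nabla u_\ep+\dv(b_\ep u_\ep)=f\ \text{ in }\Om,\qquad u_\ep\in H^1_0(\Om).
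\end{equation}
They also exhibited a lattice of vortices, bounded in $L^2$, which produces a non-symmetric matrix. They left open the determination of the best integrability assumption for \eqref{Sto} in dimension three, and that of the closure of the two-dimensional problems \eqref{Sto} under an $L^2$ bound alone.

Equi-integrability has since been removed in two situations. Briane \cite{Br} treated periodic $L^2$-bounded drifts, for \eqref{sca} with $N\ge3$ and for the three-dimensional Stokes equation. The same paper contains two-dimensional compactness results under a sign condition on the divergence of the drift, and nonlocal effects for drifts bounded in $L^1$. Briane and Casado-D\'iaz \cite{BC1} obtained a zero-order measure term for the scalar equation when the weak $L^2$-limit of $b_\ep$ belongs to $L^q$ with $q>N$. To our knowledge, the two questions on the Stokes equation have remained open for general drifts. We answer both, with no periodicity and no assumption on the limit drift.

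\bigskip
In Section~\ref{s.sca} we present the method on equation \eqref{sca}. For $N\le5$ and any sequence $b_\ep$ bounded in $L^2$, the limit equation is local, and its extra term is of order zero (Theorem~\ref{t.sca}). For $N\ge6$ this is false, even if $b_\ep\wto0$ (Theorem~\ref{t.six}).

\bigskip
In Section~\ref{s.Sto} we consider \eqref{Sto} for $N=2,3$, with $v_\ep\wto v$ in $L^2$. Our main result (Theorems~\ref{t.Sto} and~\ref{t.clo}) is that the limit equations are exactly the equations
\begin{equation}\label{Bri}
-\De u+\curl(v)\times u+\Ga u\,\mu+\nabla p=f,\qquad \dv u=0\quad\text{in }\Om,
\end{equation}
where $\mu\ge0$ is a finite measure which vanishes on sets of zero capacity, and
\begin{equation}\label{adm}
|\Ga(x)\xi|^2\le\Ga(x)\xi\cdot\xi\quad\text{for all }\xi\in\RR^N,\text{ for $\mu$-a.e. }x.
\end{equation}
Tartar's matrix always bounds the Brinkman term from above. The two coincide when $|v_\ep|^2$ is equi-integrable, also in dimension three (Theorem~\ref{t.equi}). The exponent $2$ cannot be lowered (Corollary~\ref{c.p}).

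By closure we mean the set of limit equations. Equation \eqref{Bri} has a unique solution under mild conditions, which in dimension two bear on $v$ only. We show that uniqueness can fail without these conditions (Proposition~\ref{p.nonu}). In that case we do not describe which solution a given sequence selects.

\bigskip
The proofs use no comparison principle for the solutions. We show that the extra force $\nu$ does not charge sets of zero capacity, and that outside such a set the defect of energy equals $u\cdot\nu$. The Cauchy--Schwarz inequality then bounds $\nu$ pointwise in terms of $u$, and linearity gives the matrix $\Ga$. Identifying a zero-order term through local bounds on defect measures is familiar from Dirichlet problems in varying domains, see \cite{CG}. The use of Sobolev's inequality on well-chosen spheres is also a known device, see \cite{BC2}.

\subsection*{Notations}
\begin{itemize}
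\item $Du=(\partial_ju_i)_{ij}$, $(a\otimes b)_{ij}=a_ib_j$, and $\Div$ is the divergence of the rows of a matrix. $B_r$ and $S_r$ are the ball and the sphere of radius $r$. A barred integral is a mean value.
\item Measures are finite Radon measures on $\Om$, and their convergence is the weak-$*$ one.
\item A set is {\it polar} if it has zero $H^1$-capacity. A measure is {\it diffuse} if it vanishes on polar sets. A function of $H^1$ is identified with the limit of its means on balls, which exists outside a polar set.
\end{itemize}
We use the following classical facts, see \cite{EG} and \cite[Chapter 2]{FOT}.
\begin{itemize}
\item[(P1)] Sets of $\si$-finite $\mathcal H^{N-2}$-measure are polar. Hence any measure $m\ge0$ satisfies $m(\bar B_r(x))=o(r^{N-2})$ for $x$ outside a polar set.
\item[(P2)] A measure $m\ge0$ in $H^{-1}(\Om)$ is diffuse. For bounded Borel $h$, we have $hm\in H^{-1}(\Om)$ and $\langle hm,u\rangle=\int hu\,dm$. A strongly convergent sequence in $H^1_0(\Om)$ has a subsequence converging outside a polar set.
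\item[(P3)] A measure $m\ge0$ is the sum of a diffuse measure and a measure carried by a polar set. If $m$ is diffuse, there are increasing compact sets $K_n\subset\Om$ with $1_{K_n}m\in H^{-1}(\Om)$ and $m(\Om\setminus K_n)\to0$.
\end{itemize}

\section{The scalar drift equation}\label{s.sca}
For $b_\ep\in L^\infty(\Om)^N$ and $f\in H^{-1}(\Om)$, the drift term of \eqref{sca} is skew-symmetric. So there is a unique solution, and $\int_\Om|\nabla u_\ep|^2dx=\langle f,u_\ep\rangle$.

\subsection{The case of dimension at most five}
Assume that $b_\ep\wto b$ in $L^2(\Om)^N$. Extracting a subsequence, let $|b_\ep-b|^2\wto\beta$, and let $\mu$ be the diffuse part of the measure $\beta$.

\begin{Thm}\label{t.sca}
Let $2\le N\le5$. There are a subsequence and a Borel function $0\le\gamma\le1$ such that, for every $f\in H^{-1}(\Om)$, $u_\ep$ converges weakly in $H^1_0(\Om)$ to a solution $u$ of
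\[
-\De u+b\cdot\nabla u+\dv(bu)+\gamma u\,\mu=f\ \text{ in }\D'(\Om),\qquad
\int_\Om|\nabla u|^2dx+\int_\Om\gamma u^2d\mu\le\langle f,u\rangle .
\]
\end{Thm}

Since $bu$ need not belong to $L^2$, it is not obvious that the extra term is diffuse. This is the purpose of the next lemma. Its case (b) is needed for the Stokes equation.

\begin{Lem}\label{l.pol}
Let $u\in H^1_0(\Om)^d$, let $0\le G\in L^2(\Om)$, and let $\nu$ be an $\RR^d$-valued measure such that
\begin{equation}\label{hyp}
\Big|\int_\Om\ph\cdot d\nu\Big|\le\int_\Om G\,(1+|u|)\,|D\ph|\,dx .
\end{equation}
Assume that either {\rm(a)} $d=1$ and \eqref{hyp} holds for all $\ph\in C^\infty_c(\Om)$, or {\rm(b)} $d=N\le3$ and \eqref{hyp} holds for all divergence free $\ph\in C^\infty_c(\Om)^N$. Then $|\nu|$ is diffuse.
\end{Lem}

\begin{proof}
By scaling we may assume that $\Om$ has diameter less than $1/2$. Extend $u$ and $G$ by zero. For $x_0\in\Om$ and small $r>0$, set
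\[
\rho:=(|x-x_0|^2+r^2)^{1/2},\qquad k_r:=\rho^{2-N}\ \text{ if }N\ge3,\qquad k_r:=-\ln\rho\ \text{ if }N=2 .
\]
Then $k_r>0$ in $\Om$ and $-\De k_r=c_Nr^2\rho^{-N-2}$ with $c_N>0$. Fix $\chi\in C^\infty_c(\Om)$ with $0\le\chi\le1$ and $\chi=1$ near $x_0$. Balls are centred at $x_0$ by default. Constants may depend on $x_0$, but not on $r$.

\step{First}{A bound by the potential of a diffuse measure.}
We construct a diffuse measure $\tau\ge0$, independent of $x_0$, such that
\begin{equation}\label{pot}
\int_\Om\rho^{1-N}G\,(1+|u|)\,dx\le C+C\int_\Om k_r\,d\tau .
\end{equation}
Let $s:=2N/(N+1)<2$. Its conjugate exponent $s'$ is also its Sobolev exponent. Set
\[
g:=G+|Du|,\qquad a(t):=\Big(\moy_{B_t}g^s\Big)^{1/s},\qquad A(t):=1+\int_t^1a .
\]
The derivative in $t$ of the mean of $u$ on $B_t$ is bounded by $a(t)$. Moreover $t\,a(t)\le C\int_t^{2t}a$. By the Sobolev--Poincar\'e inequality, the $L^{s'}$-mean of $1+|u|$ on $B_t$ is thus at most $CA(t)$ for $t\le1/2$. H\"older's inequality gives
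\[
\int_\Om\rho^{1-N}G(1+|u|)\,dx\le C\int_r^\infty\moy_{B_t}G(1+|u|)\,dx\,dt\le C+C\int_r^{1/2}aA\le CA(r)^2 .
\]
Let $g^*:=(\mathcal Mg^s)^{1/s}\in L^2(\RR^N)$, where $\mathcal M$ is the maximal operator, and let $U\in H^1(\RR^N)$ be the Bessel potential of order one of $g^*$. If $y\in B_r$, $t\ge r$ and $z\in B_t(y)$, then $B_t\subset B_{3t}(z)$, so that $a(t)\le Cg^*(z)$. Averaging in $z$ and integrating in $t$, we get
\[
A(r)\le1+C\int_{B_1(y)}|y-z|^{1-N}g^*(z)\,dz\le1+C\,U(y)\quad\text{for }y\in B_r .
\]
Fix a ball $B\supset\bar\Om$. Let $Z$ minimize the Dirichlet integral among the functions of $H^1_0(B)$ which are $\ge U$ a.e. in $\Om$. Then $-\De Z$ is a nonnegative measure in $H^{-1}(B)$, and $Z\ge0$. By (P2), $\tau:=2Z(-\De Z)$ is finite and diffuse. Moreover $-\De(Z^2)=\tau-2|\nabla Z|^2\le\tau$. Testing with $\chi k_r$ yields
\[
\moy_{B_r}Z^2\,dx\le C+C\int_\Om k_r\,d\tau .
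\]
Since $A(r)\le1+CZ$ a.e. in $B_r$, this proves \eqref{pot}.

\step{Second}{Finiteness of the potential of $|\nu|$.}
Write $\nu=\theta|\nu|$ with $|\theta|=1$, and let $E$ be a polar Borel set. Since $\tau(E)=0$, differentiation of measures shows the following for $|\nu|$-a.e. $x_0\in E$: with $\xi:=\theta(x_0)$, the measure $\tau':=\tau+|\theta-\xi|\,|\nu|$ satisfies $\tau'(B_t)=o(|\nu|(B_t))$. As $k_r$ is radially decreasing, it follows that
\begin{equation}\label{small}
\int_\Om k_r\,d\tau'\le\eta\int_\Om k_r\,d|\nu|+C_\eta\quad\text{for every }\eta>0 .
\end{equation}
In case (a) take $\ph:=\chi k_r\xi$. In case (b) take the divergence free field
\[
\ph:=\De(\chi\phi)\,\xi-D^2(\chi\phi)\,\xi,\qquad\phi:=\rho\ \text{ if }N=3,\qquad\phi:=-\tfrac12\rho^2\ln\rho\ \text{ if }N=2 .
\]
The eigenvalues of $\De\phi\,I-D^2\phi$ lie in $[k_r,2k_r]$ if $N=3$, and are $k_r+O(1)$ if $N=2$. In all cases,
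\[
\ph\cdot\xi\ge k_r-C,\qquad|\ph|\le2k_r+C,\qquad|D\ph|\le C\rho^{1-N}.
\]
Therefore \eqref{hyp} and \eqref{pot} give
\[
\int k_r\,d|\nu|\le C+\int\ph\cdot d\nu+2\int k_r\,|\theta-\xi|\,d|\nu|\le C+C\int k_r\,d\tau' .
\]
By \eqref{small}, $\int k_r\,d|\nu|$ stays bounded as $r\to0$. So the Newtonian or logarithmic potential of $|\nu|$ is finite $|\nu|$-a.e. in $E$. The restriction of $|\nu|$ to the part of $E$ where this potential is at most $n$ has finite energy. It is thus diffuse, hence zero. We conclude that $|\nu|(E)=0$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{t.sca}.} We proceed in three steps.

\step{First}{The defect measures.}
The solution $u_\ep$ is linear in $f$, uniformly bounded, and $H^{-1}(\Om)$ is separable. So there is one subsequence along which, for every $f$, $u_\ep\wto u=u_f$ in $H^1_0(\Om)$ and
\[
(b_\ep-b)\cdot\nabla(u_\ep-u)\wto\nu=\nu_f,\qquad|\nabla(u_\ep-u)|^2\wto\lambda=\lambda_f
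\]
as measures. The maps $f\mapsto u_f$ and $f\mapsto\nu_f$ are linear and bounded. We have $b_\ep\cdot\nabla u_\ep\wto b\cdot\nabla u+\nu$, whence
\begin{equation}\label{lim}
-\De u+b\cdot\nabla u+\dv(bu)+\nu=f,\qquad\int_\Om|\nabla u|^2dx+\lambda(\Om)\le\langle f,u\rangle .
\end{equation}
Young's inequality gives
\begin{equation}\label{CS}
2\,\xi\,\nu\le\lambda+\xi^2\beta\quad\text{for every }\xi\in\RR ,
\end{equation}
so that $\nu\ll\beta$. Write $f=\dv F$ with $F\in L^2(\Om)^N$. Lemma~\ref{l.pol} applies to $\nu+b\cdot\nabla u\,dx$, with $G=|\nabla u|+|F|+|b|$. Hence $\nu$ is diffuse, and $\nu_f=n_f\,\mu$ with $n_f\in L^1(\mu)$.

\step{Second}{The local energy identity.}
We prove that
\begin{equation}\label{ener}
\lambda=u\,\nu\quad\text{outside a polar set.}
\end{equation}
Let $\si$ be the limit measure of $\mathcal E_\ep:=1+|\nabla u_\ep|^2+|b_\ep|^2+|F|^2$. It dominates $\lambda$ and $|\nu|$. For balls centred at $x_0$ put $\si_r:=\si(\bar B_r)$. For $\si$-a.e. $x_0$ outside a polar set, the following hold.
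\begin{itemize}
\item The means of $u$ converge to $u(x_0)$, and $x_0$ is a $\si$-Lebesgue point of $d\lambda/d\si$ and $d\nu/d\si$.
\item $\si_r=o(r^{N-2})$, by (P1).
\item There is a constant $L$ such that $d_r:=r^{N+1}+\int_{B_r}|\nabla u-L|^2dx=o(\si_r)$. Indeed, take $L=\nabla u(x_0)$ at Lebesgue-almost every point, and $L=0$ at almost every point for the singular part of $\si$.
\item $\si_r\le2^{N+1}\si_{r/2}$ along a sequence $r\to0$, because $\si_r\ge|B_r|$.
\end{itemize}
Fix such a point, and a small $r$ in this sequence. Constants below do not depend on $r$ or $\ep$. Let $\ell$ be the affine function with gradient $L$ and the same mean as $u$ on $B_r$. Set
\[
z_\ep:=u_\ep-\ell,\qquad z:=u-\ell,\qquad\Sigma_\ep:=\nabla u_\ep+F-b_\ep u_\ep .
\]
Equation \eqref{sca} reads $\dv\Sigma_\ep=b_\ep\cdot\nabla u_\ep$. Hence
\begin{equation}\label{div}
\dv(z_\ep\Sigma_\ep)=(\nabla u_\ep+F-\ell\,b_\ep)\cdot\nabla z_\ep+z_\ep\,b_\ep\cdot L .
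\end{equation}
The right-hand side converges to $\lambda-\ell\nu+(\nabla u+F-\ell b)\cdot\nabla z+z\,b\cdot L$. By the Poincar\'e inequality, the last two terms have an $L^1(B_r)$-norm at most $C(\si_rd_r)^{1/2}$.

By Fatou's lemma, we can choose $t\in(r/2,r)$ and a subsequence of $\ep$ such that $\si(S_t)=0$, the divergence formula for \eqref{div} holds in $B_t$, $z_\ep\in H^1(S_t)$, and
\begin{equation}\label{sph}
\int_{S_t}\mathcal E_\ep\le C\si_r/r .
\end{equation}
The trace is compact, so $\|z_\ep\|^2_{L^2(S_t)}\to\|z\|^2_{L^2(S_t)}\le Crd_r$. Since $S_t$ has dimension at most four, Sobolev's inequality on $S_t$ gives, for small $\ep$,
\[
\|z_\ep\|^2_{L^4(S_t)}\le Cr^{\frac{5-N}2}\int_{S_t}\big(|\nabla z_\ep|^2+r^{-2}z_\ep^2\big)\le Cr^{\frac{3-N}2}\si_r .
\]
Writing $\Sigma_\ep=(\nabla u_\ep+F-\ell b_\ep)-b_\ep z_\ep$, we obtain
\[
\limsup_{\ep\to0}\int_{S_t}|z_\ep\Sigma_\ep|\le C(\si_rd_r)^{1/2}+C(r^{2-N}\si_r)^{1/2}\si_r=o(\si_r).
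\]
Integrating \eqref{div} over $B_t$ thus gives $\lambda(B_t)-\int_{B_t}\ell\,d\nu=o(\si_r)$. Now $\si(B_t)\ge2^{-N-1}\si_r$, and $\sup_{B_r}|\ell-u(x_0)|\to0$. Dividing by $\si(B_t)$ and letting $r\to0$, we get $\frac{d\lambda}{d\si}(x_0)=u(x_0)\frac{d\nu}{d\si}(x_0)$. This is \eqref{ener}.

\step{Third}{Identification of $\nu$.}
By \eqref{CS} and \eqref{ener}, $2\xi n_f\le u_fn_f+\xi^2$ for all $\xi$, $\mu$-a.e. Taking $\xi=n_f$ gives $n_f^2\le u_fn_f$, hence $|n_f|\le|u_f|$.

Let $\mathcal F$ be a countable dense $\mathbb Q$-linear subspace of $H^{-1}(\Om)$. For $\mu$-a.e. $x$, the map $u_f(x)\mapsto n_f(x)$, $f\in\mathcal F$, is well defined, $\mathbb Q$-linear and $1$-Lipschitz. It is therefore the multiplication by some $\gamma(x)\in[0,1]$; we put $\gamma(x)=0$ if all the $u_f(x)$ vanish. The identity $n_f=\gamma u_f$ extends to all $f$ by continuity and (P2). Finally $\lambda\ge\gamma u^2\mu$ by \eqref{ener}, and \eqref{lim} concludes the proof. \qed

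\subsection{A counter-example from dimension six on}
\begin{Thm}\label{t.six}
Let $N\ge6$. There are $b_\ep\in L^\infty(\Om)^N$ with $b_\ep\wto0$ in $L^2(\Om)^N$, and $f\in L^\infty(\Om)$, such that the weak limit of $u_\ep$ vanishes in an open cube where $f$ is a nonzero constant. In particular the limit satisfies no local linear equation with right-hand side $f$.
\end{Thm}

\begin{Rem}
We know the result of \cite{BC1} from its abstract and from the account in \cite{Ca}, neither of which mentions a restriction on $N$. Theorem~\ref{t.six} shows that, for $N\ge6$, such a statement requires an additional hypothesis. As in other nonlocal effects in homogenization, the mechanism is transport along thin fibers.
\end{Rem}

\noindent{\bf Proof of Theorem~\ref{t.six}.} We prescribe the solution and then build the drift. We use the fact that, where $u>0$,
\begin{equation}\label{jform}
b=j/u^2\quad\Longrightarrow\quad b\cdot\nabla u+\dv(bu)=(\dv j)/u .
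\end{equation}

\step{First}{Two radial profiles.}
Fix $a\in(\frac{N-2}4,\frac{N-2}2)$. Choose radial functions $w^+\ge-2$ and $w^->0$, smooth outside the origin, with
\[
w^\pm=|x|^{-a}\ \text{ for }|x|\le\tfrac12,\qquad w^\pm=\mp|x|^{2-N}\ \text{ for }|x|\ge1 .
\]
Then $w^\pm\in H^1(\RR^N)$, and $\De w^\pm\in L^{2N/(N+2)}$ is supported in $\bar B_1$. Set
\[
\kappa:=(N-2)|S_1|,\qquad\alpha:=\int|\nabla w^-|^2,\qquad c:=\frac1\kappa\Big(\alpha+\int|\nabla w^+|^2\Big)>2,
\]
and $U^+:=c+w^+$, $U^-:=w^-$. Since $\int\De w^+=\kappa$, we have $\int U^\pm\De w^\pm=\pm\alpha$. So there are radial fields $j^\pm$, supported in $\bar B_1$, with
\[
\dv j^\pm=U^\pm\De w^\pm\mp\alpha\,\delta_0,\qquad|j^\pm|\le C|x|^{1-N}.
\]
As $4a>N-2$, the fields $j^\pm/(U^\pm)^2$ belong to $L^2$.

\step{Second}{Two lattices.}
Take two cubes $Q^\pm$ of equal size with disjoint closures, in a ball compactly contained in $\Om$. Take $0\le u\in C^\infty_c(\Om)$ with $u=c$ in $Q^+$ and $u=0$ in $Q^-$. Divide $Q^\pm$ into cubes of side $\ep$ and centres $x_i^\pm$, and let $r^{N-2}=\ep^N$. With $\chi\in C^\infty_c(B_{1/2})$, $0\le\chi\le1$, $\chi=1$ near $0$, set
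\[
\bar u_\ep:=u+\sum_{i,\pm}\chi\Big(\frac{x-x_i^\pm}\ep\Big)w^\pm\Big(\frac{x-x_i^\pm}r\Big),
\]
\[
h_\ep:=\sum_{i,\pm}\frac1{r^2}(\De w^\pm)\Big(\frac{x-x_i^\pm}r\Big),\qquad j_\ep:=\sum_{i,\pm}\frac1r\,j^\pm\Big(\frac{x-x_i^\pm}r\Big).
\]
Then $0\le\bar u_\ep\wto u$ in $H^1_0(\Om)$. The field $j_\ep/\bar u_\ep^2$ is bounded in $L^2$ and the measure of its support tends to $0$, so it converges weakly to $0$. Let $g$ be the smooth function equal to $\De(\chi|y|^{2-N})$ for $y\ne0$. Its integral is $\kappa$, so
\[
-\De\bar u_\ep+h_\ep=-\De u+\sum_{i,\pm}\pm g\Big(\frac{x-x_i^\pm}\ep\Big)\ \longrightarrow\ f:=-\De u+\kappa1_{Q^+}-\kappa1_{Q^-}
\]
strongly in $H^{-1}(\Om)$. In $Q^-$ we have $u=0$ and $f=-\kappa$.

\step{Third}{Connection of the poles.}
Fix $\ep$. Let $S$ be the union of the segments $[x_i^+,x_i^-]$. There is a vector measure $T$, with constant density along each segment, such that $\dv(j_\ep+T)=\bar u_\ep h_\ep$. Since $N\ge6$, we can choose $\theta\in(\frac{N-1}4,\frac{N-3}2)$. With a standard mollifier $\rho_\delta$, set
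\[
\tilde u:=\bar u_\ep+\delta^{-\theta}\big(3-\operatorname{dist}(x,S)/\delta\big)_+,\qquad\tilde b:=\frac{(j_\ep+T)*\rho_\delta}{\tilde u^2}.
\]
For small $\delta$, $\tilde u$ is bounded below by a positive constant near the support of the numerator, so $\tilde b\in L^\infty$. As $\delta\to0$,
\[
\|\tilde u-\bar u_\ep\|^2_{H^1}\le C_\ep\delta^{N-3-2\theta}\to0,\qquad\|(T*\rho_\delta)/\tilde u^2\|^2_{L^2}\le C_\ep\delta^{4\theta-N+1}\to0 .
\]
Let $d$ be the distance to the points $x_i^\pm$. Then
\[
|j_\ep*\rho_\delta|/\tilde u^2\le C_\ep d^{1-N+2a},\qquad|(\bar u_\ep h_\ep)*\rho_\delta|/\tilde u\le C_\ep d^{-a-2}.
\]
By dominated convergence and \eqref{jform}, $\tilde b\to j_\ep/\bar u_\ep^2$ in $L^2$, and $\tilde b\cdot\nabla\tilde u+\dv(\tilde b\tilde u)\to h_\ep$ in $L^{2N/(N+2)}\subset H^{-1}$.

Take $\delta=\delta(\ep)$ small enough and $b_\ep:=\tilde b$. Then $b_\ep\wto0$, $\tilde u\wto u$, and $\tilde u$ solves \eqref{sca} with a right-hand side converging to $f$ strongly in $H^{-1}(\Om)$. The energy estimate gives $u_\ep-\tilde u\to0$ in $H^1_0(\Om)$. \qed

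\section{The Stokes equation with a Coriolis drift}\label{s.Sto}
From now on $N\in\{2,3\}$. Let $V$ be the closure in $H^1_0(\Om)^N$ of the divergence free fields of $C^\infty_c(\Om)^N$. As in \cite{Ta2,BG}, for $v\in L^2(\Om)^N$ and $u\in V$ the drift term is the distribution
\begin{equation}\label{Cor}
\curl(v)\times u:=\Div(v\otimes u)+(Du)^Tv-\nabla(v\cdot u).
\end{equation}
For smooth $v$ it equals $(Dv-Dv^T)u$. For $v_\ep\in L^\infty(\Om)^N$ and $f\in H^{-1}(\Om)^N$, problem \eqref{Sto} has a unique solution $u_\ep\in V$, and $\int_\Om|Du_\ep|^2dx=\langle f,u_\ep\rangle$.

We call $(v,\Ga\mu)$ {\it admissible} if $v\in L^2(\Om)^N$, $\mu\ge0$ is a diffuse measure, and $\Ga$ is a Borel matrix field satisfying \eqref{adm}. A {\it solution} of \eqref{Bri} is a field $u\in V$ with $\int\Ga u\cdot u\,d\mu<\infty$ which satisfies the equation in $\D'(\Om)$ for some distribution $p$. By \eqref{adm}, it satisfies $\Ga u\in L^2(\mu)$.

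We say that a sequence $v_\ep\in L^\infty(\Om)^N$ {\it generates} $(v,\Ga\mu)$ if $v_\ep\wto v$ in $L^2$ and if, for every $f$, $u_\ep$ has a weak limit $u$ in $V$ with $\Ga u\in L^1(\mu)$ and
\begin{equation}\label{gen}
(Du_\ep)^Tv_\ep\wto(Du)^Tv+\Ga u\,\mu\quad\text{as measures.}
\end{equation}
By \eqref{Cor}, $u$ then satisfies \eqref{Bri}.

\subsection{The case of an $L^2$-bounded drift}
Assume only that $v_\ep\wto v$ in $L^2(\Om)^N$. For $\xi\in\RR^N$, Tartar's corrector $w_\ep^\xi\in V$ is the solution of
\begin{equation}\label{w}
-\De w_\ep^\xi+\Div\big((v_\ep-v)\otimes\xi\big)+\nabla q_\ep^\xi=0 .
\end{equation}
Up to a subsequence, $|v_\ep-v|^2\wto\beta$ and $Dw_\ep^\xi:Dw_\ep^\eta\wto(M\xi\cdot\eta)\,\beta$ as measures. Here $M$ is a symmetric matrix field, and we check below that it exists and satisfies $0\le M\le I$. Thus $M\beta$ is Tartar's matrix. Let $\mu$ be the diffuse part of $\beta$.

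\begin{Thm}\label{t.Sto}
$i)$ A subsequence of $v_\ep$ generates an admissible pair $(v,\Ga\mu)$, and the measure $\Ga\mu$ is uniquely determined by this subsequence. For $\mu$-a.e. $x$,
\begin{equation}\label{bound}
2\,\Ga\xi\cdot\eta\le\Ga\xi\cdot\xi+M\eta\cdot\eta\quad\text{for all }\xi,\eta\in\RR^N .
\end{equation}
For every $f$, the limit $u$ is a solution of \eqref{Bri} and
\begin{equation}\label{ineq}
\int_\Om|Du|^2dx+\int_\Om\Ga u\cdot u\,d\mu\le\langle f,u\rangle .
\end{equation}
$ii)$ Let $(v,\Ga\mu)$ be admissible, and suppose that $\|\ph v\|_{L^2}\le C\|\nabla\ph\|_{L^2}$ for $\ph\in C^\infty_c(\Om)$. If $N=2$, suppose that $\Om$ is Lipschitz. If $N=3$, suppose that $\|\ph\|_{L^2(\mu)}\le C\|\nabla\ph\|_{L^2}$. Then \eqref{Bri} has at most one solution, and it satisfies \eqref{ineq} with equality.
\end{Thm}

\begin{Rem}
Taking $\eta=\Ga\xi$ and $\eta=\xi$ in \eqref{bound} gives $|\Ga\xi|^2\le\Ga\xi\cdot\xi\le M\xi\cdot\xi$. When $M$ is invertible, \eqref{bound} reads $\Ga^TM^{-1}\Ga\le\frac12(\Ga+\Ga^T)$. This is an equality when $\Ga=M$, and also for the non-symmetric example of \cite[Section 3.3]{BG}.

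The hypothesis on $v$ in $ii)$ holds for $v\in L^r$, with $r>2$ if $N=2$ and $r=3$ if $N=3$. In dimension two nothing is required of $\mu$, whereas \cite{BG} assumes a density in $L^m$ with $m>1$.
\end{Rem}

\noindent{\bf Proof of Theorem~\ref{t.Sto}.} The first three steps adapt the scalar proof, and the fourth one proves $ii)$.

\step{First}{The defect measures.}
As before, we extract one subsequence such that, for every $f$, $u_\ep\wto u=u_f$ in $V$ and
\[
\big(D(u_\ep-u)\big)^T(v_\ep-v)\wto\nu=\nu_f,\qquad|D(u_\ep-u)|^2\wto\lambda .
\]
Then $(Du_\ep)^Tv_\ep\wto(Du)^Tv+\nu$. So $u$ satisfies \eqref{Bri} with $\nu$ in place of $\Ga u\,\mu$, and $\int_\Om|Du|^2dx+\lambda(\Om)\le\langle f,u\rangle$. Write $f=\Div F$ with $F\in L^2$. Case (b) of Lemma~\ref{l.pol}, applied to $\nu+(Du)^Tv\,dx$, shows that $\nu$ is diffuse.

We have $w_\ep^\xi\wto0$ in $V$. In any ball $B\Subset\Om$, normalize $q_\ep^\xi$ to have mean zero. Then
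\begin{equation}\label{Sxi}
\Sigma_\ep^\xi:=Dw_\ep^\xi-(v_\ep-v)\otimes\xi-q_\ep^\xi I\wto0\ \text{ in }L^2(B),\qquad\Div\Sigma_\ep^\xi=0 .
\end{equation}
Hence, for any divergence free sequence $y_\ep\wto0$ in $H^1$,
\begin{equation}\label{dc}
Dw_\ep^\xi:Dy_\ep-\xi\cdot(Dy_\ep)^T(v_\ep-v)=\dv\big((\Sigma_\ep^\xi)^Ty_\ep\big)\to0\quad\text{in }\D' .
\end{equation}
With $y_\ep=w_\ep^\xi$ and Young's inequality, this gives $\lim|Dw_\ep^\xi|^2\le|\xi|^2\beta$. So $M$ exists and $0\le M\le I$. With $y_\ep=u_\ep-u$, it gives
\begin{equation}\label{CS2}
2\,\eta\cdot\nu\le\lambda+(M\eta\cdot\eta)\,\beta\quad\text{for every }\eta\in\RR^N .
\end{equation}
In particular $\nu\ll\beta$, and therefore $\nu_f=n_f\,\mu$.

\step{Second}{The local energy identity.}
We prove that $\lambda=u\cdot\nu$ outside a polar set. We keep the notation of the proof of \eqref{ener}, with $v_\ep$ in place of $b_\ep$. Now $L$ is a trace-free matrix, so $z_\ep=u_\ep-\ell$ is divergence free. Let $\pi_\ep:=p_\ep-v_\ep\cdot u_\ep$, normalized to have mean zero in $B_r$, and let
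\[
\Sigma_\ep:=Du_\ep+F-v_\ep\otimes u_\ep-\pi_\ep I .
\]
Then $\Div\Sigma_\ep=(Du_\ep)^Tv_\ep$, and \eqref{div} becomes
\[
\dv(\Sigma_\ep^Tz_\ep)=(Du_\ep+F-v_\ep\otimes\ell):Dz_\ep+v_\ep\cdot Lz_\ep .
\]
The only new term is the flux of $\pi_\ep z_\ep$ through $S_t$.

Denote by $[\,\cdot\,]_q$ the $L^q$-mean on $B_r$. A function with mean zero in $L^4(B_r)$ is the divergence of a field of $W^{1,4}_0(B_r)$, with a bound independent of $r$ \cite[Section III.3]{Ga}. Since $W^{1,4}_0\subset L^\infty$, testing the equation with this field gives
\begin{equation}\label{pres}
[\pi_\ep]_{4/3}\le C\big([Du_\ep]_2+[F]_2+[v_\ep]_2[u_\ep]_4+r\,[v_\ep]_2[Du_\ep]_2\big).
\end{equation}
We have $[u_\ep]_4\le C+Cr[Du_\ep]_2$ for small $\ep$, and $r(\si_r/r^N)^{1/2}\to0$. Hence $\limsup_\ep[\pi_\ep]_{4/3}\le C(\si_r/r^N)^{1/2}$. The embedding $H^1\subset L^4$ is compact, so $[z_\ep]_4\to[z]_4\le Cr(d_r/r^N)^{1/2}$. Therefore
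\[
\limsup_{\ep\to0}\frac1r\int_{B_r}|\pi_\ep||z_\ep|\,dx\le C(\si_rd_r)^{1/2}.
\]
Apply Fatou's lemma to the sum of $\mathcal E_\ep/\si_r$ and $|\pi_\ep||z_\ep|/(r(\si_rd_r)^{1/2})$. We find $t$ and a subsequence for which both \eqref{sph} and
\[
\int_{S_t}|\pi_\ep||z_\ep|\le C(\si_rd_r)^{1/2}=o(\si_r)
\]
hold. The rest of the proof of \eqref{ener} is unchanged.

\step{Third}{Construction of $\Ga$.}
By \eqref{CS2} and the second step,
\begin{equation}\label{pt}
2\,\eta\cdot n_f\le u_f\cdot n_f+M\eta\cdot\eta\quad\text{for all }\eta,\ \mu\text{-a.e.}
\end{equation}
Taking $\eta=n_f$ gives $|n_f|\le|u_f|$.

Let $\mathcal F$ be a countable dense $\mathbb Q$-linear subspace of $H^{-1}(\Om)^N$. Outside a polar set, the closure $E(x)$ of $\{u_f(x):f\in\mathcal F\}$ is a linear subspace of $\RR^N$. We claim that $E(x)=\RR^N$ $m$-a.e., for every diffuse measure $m\ge0$.

Suppose not. By (P3) we may assume that $m\in H^{-1}(\Om)$. There is a bounded Borel field $h$ with $h(x)\perp E(x)$ and $hm\ne0$. Let $g:=\phi\,hm$, where $\phi$ is $1$ or a coordinate function. Let $u_\ep^*$ solve \eqref{Sto} with drift $-v_\ep$ and right-hand side $g$. This is the adjoint problem, so for $f\in\mathcal F$,
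\[
\langle f,u_\ep^*\rangle=\langle g,u_\ep\rangle\to\langle g,u_f\rangle=0 .
\]
Thus $u_\ep^*\wto0$. Apply what precedes to $-v_\ep$, along a further subsequence. The bound $|n|\le|u|$ shows that the corresponding measure $\nu$ vanishes, and the limit equation says that $g$ is a gradient. So $hm$ and all the $x_jhm$ are curl free. This gives $e_j\wedge hm=0$ for all $j$, hence $hm=0$, a contradiction.

For $\mu$-a.e. $x$, the map $u_f(x)\mapsto n_f(x)$, $f\in\mathcal F$, therefore extends to a unique linear map $\Ga(x)$ of $\RR^N$, which is Borel in $x$. As in the scalar case, $n_f=\Ga u_f$ for all $f$. Inequality \eqref{bound} follows from \eqref{pt} by density, and it implies \eqref{adm}. Inequality \eqref{ineq} follows from $\lambda\ge\Ga u\cdot u\,\mu$. If $\Ga'\mu'$ also satisfies \eqref{gen}, the claim with $m=\mu+\mu'$ gives $\Ga'\mu'=\Ga\mu$.

\step{Fourth}{Uniqueness.}
By linearity it suffices to prove equality in \eqref{ineq} for every solution. The hypothesis on $v$ makes $u\mapsto\Div(v\otimes u)+(Du)^Tv$ a bounded skew-symmetric operator from $H^1_0$ to $H^{-1}$. If $N=3$, the term $\Ga u\,\mu$ is also continuous on $H^1_0$, and we may test with $u$ by density.

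Let $N=2$. Then $\nabla\pi+\Ga u\,\mu\in H^{-1}$, where $\pi:=p-v\cdot u$. By Bourgain and Brezis \cite{BB}, in a bounded Lipschitz planar domain every function with mean zero in $L^2$ is the divergence of a field of $H^1_0\cap L^\infty$, with control of both norms. By duality,
\[
\|\pi\|_{L^2/\RR}\le C\|\nabla\pi\|_{L^1+H^{-1}}\quad\text{for smooth }\pi .
\]
Write $\Om$ as a finite union of domains star-shaped with respect to balls. Dilating and mollifying in each of them, we obtain $\pi\in L^2(\Om)$. Hence the measure $\Ga u\,\mu$ belongs to $H^{-1}$, and it acts by integration on $H^1_0\cap L^\infty$. Apply it to $u\min(1,k/|u|)$ and let $k\to\infty$. Monotone convergence gives $\langle\Ga u\,\mu,u\rangle=\int\Ga u\cdot u\,d\mu$. Testing \eqref{Bri} with $u$ yields the equality. \qed

\subsection{The equi-integrable case}
The first statement below is the corrector result of \cite{BG}, without its additional hypotheses. The second one gives Tartar's formula in dimension three under the assumption used in \cite{BG} for dimension two.

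\begin{Thm}\label{t.equi}
Along the subsequence of Theorem~\ref{t.Sto}, the following hold.

\noindent$i)$ For every $f$ and every $1\le q<N/(N-1)$,
\[
y_\ep:=u_\ep-u-\sum_iu_i\,w_\ep^{e_i}\longrightarrow0\quad\text{strongly in }W^{1,q}(\Om)^N .
\]
$ii)$ If $|v_\ep|^2$ is equi-integrable, then $\mu=\beta\in L^1(\Om)$ and $\Ga=M$.
\end{Thm}

\begin{proof}
Fix a ball $B\Subset\Om$. Since $u_\ep\to u$ and $w_\ep^{e_i}\to0$ in $L^4$, the sequences $y_\ep$, $\dv y_\ep$ and $Dy_\ep-R_\ep$ tend to $0$ in $L^{4/3}$, where
\[
R_\ep:=D(u_\ep-u)-\sum_iu_i\,Dw_\ep^{e_i}.
\]
Measures on $B$ embed compactly in $W^{-1,4/3}(B)$. So subtracting \eqref{Bri} from \eqref{Sto} and using \eqref{gen}, we find that
\[
\Div\big(D(u_\ep-u)-(v_\ep-v)\otimes u\big)
\]
is a gradient, up to a term tending to $0$ in $W^{-1,4/3}(B)$. By \eqref{Sxi}, $\Div(u_i\Sigma_\ep^{e_i})=\Sigma_\ep^{e_i}\nabla u_i$ tends to $0$ in the same space. Hence $\De y_\ep$ is a gradient, up to a term tending to $0$ in $W^{-1,4/3}(B)$.

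The interior $L^{4/3}$ estimate for the Stokes system \cite[Chapter IV]{Ga} now gives $Dy_\ep\to0$ in $L^{4/3}_{\rm loc}$. As $y_\ep$ is bounded in $W^{1,q}(\Om)$ for all $q<N/(N-1)$, part $i)$ follows.

For $ii)$, note that on $\{|u|\le k\}$ the sequence $R_\ep$ is bounded in $L^2$ and tends to $0$ in measure. By equi-integrability, $R_\ep^T(v_\ep-v)\to0$ in $L^1$ of this set. Again by equi-integrability, and by \eqref{dc},
\[
\big(D(u_\ep-u)\big)^T(v_\ep-v)\wto\Ga u\,\mu,\qquad(Dw_\ep^{e_i})^T(v_\ep-v)\wto Me_i\,\mu\qquad\text{weakly in }L^1(\Om).
\]
Hence $\Ga u=Mu$ $\mu$-a.e., for every $f$. The uniqueness of $\Ga\mu$ gives $\Ga=M$.
\end{proof}

\subsection{The closure of the family of problems}
\begin{Thm}\label{t.clo}
Every admissible pair $(v,\Ga\mu)$ is generated by a sequence $v_\ep\in L^\infty(\Om)^N$ such that
\begin{equation}\label{cost}
\limsup_{\ep\to0}\|v_\ep-v\|^2_{L^2}\le N^2\mu(\Om),\qquad v_\ep\to v\ \text{ strongly in }L^p\text{ for every }p<2 .
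\end{equation}
\end{Thm}

\begin{Rem}
Together with Theorem~\ref{t.Sto}, this identifies the closure. It also shows that equi-integrability in Theorem~\ref{t.equi} cannot be replaced by an $L^2$ bound, since $\Ga$ need not be symmetric. The vortices in the proof are a variant of those of \cite[Section 3.3]{BG}, and the test functions are modelled on those of Cioranescu and Murat \cite{CM} and Allaire \cite{Al}. We do not claim that the constant $N^2$ is optimal.
\end{Rem}

\noindent{\bf Proof of Theorem~\ref{t.clo}.}
For an orthonormal pair $(e_1,e_2)$, let $P:=e_1\otimes e_1+e_2\otimes e_2$ and $J:=e_2\otimes e_1-e_1\otimes e_2$. We call {\it elementary} the following matrices, and we assign to each a cost:
\[
s\,e_1\otimes e_1\ \ (s\ge0),\ \text{ of cost }s;\qquad sP+\alpha J\ \ (s>0,\ \alpha\ne0),\ \text{ of cost }2\Big(s+\frac{\alpha^2}s\Big).
\]
The cost is positively homogeneous of degree one.

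\step{First}{Elementary matrices.}
Let $v\in C^\infty_c(\Om)^N$. Let $Q_j\subset\Om$ be finitely many disjoint open boxes, and let $E_j$ be elementary matrices of costs $c_j$. We generate $(v,\sum_jE_j1_{Q_j}dx)$ by a subsequence of
\[
v_\ep:=v+\sum_j1_{Q_j}a_\ep^j,
\]
where $a_\ep^j$ is periodic, $a_\ep^j\wto0$ in $L^2_{\rm loc}$ and $|a_\ep^j|^2\wto c_j$. Then $\beta=\sum_jc_j1_{Q_j}dx$. Since $\nu\ll\beta$, it suffices to compute $\nu$ inside one box $Q$. We drop the index $j$.

The terms of \eqref{Cor} containing $v$ are compact in $H^{-1}$, up to a gradient. By \eqref{pres}, $\pi_\ep$ is locally bounded in $L^{4/3}/\RR$. Let $y_\ep\wto0$ in $H^1_{\rm loc}$ be divergence free. Testing \eqref{Sto} with $\psi y_\ep$, for $\psi\in C^\infty_c(Q)$, gives
\begin{equation}\label{test}
Du_\ep:Dy_\ep+a_\ep\cdot(Du_\ep\,y_\ep-Dy_\ep\,u_\ep)\to0\quad\text{in }\D'(Q).
\end{equation}

For $E=s\,e_1\otimes e_1$, take $a_\ep:=\sqrt{2s}\cos(x_1/\ep)e_2$ and $y_\ep:=\sqrt{2s}\,\ep\sin(x_1/\ep)e_2$. Then $Dy_\ep=a_\ep\otimes e_1$, and \eqref{test} gives $\nu\cdot e_1=s\,u\cdot e_1$. For $i\ne1$ we have $e_i\cdot(Du_\ep)^Ta_\ep=\partial_i(u_\ep\cdot a_\ep)\to0$. Thus $\nu=Eu$.

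For $E=sP+\alpha J$, set $c:=\alpha/s$, $\kappa:=s(1+c^2)/(2c^2)$ and $\Lambda:=2\pi/(\kappa\ep^2)$. The auxiliary functions below depend only on $(x_1,x_2)$ and are $\ep\mathbb Z^2$-periodic. With $\varrho$ the distance to the centre of the cell, let
\[
t_\ep:=\min\Big(1,\frac1\Lambda\ln_+\frac\ep{4\varrho}\Big),\qquad a_\ep:=2c\,J\nabla t_\ep .
\]
Then $t_\ep\wto0$ in $H^1_{\rm loc}$, and $|a_\ep|^2\wto4c^2\kappa$, which is the cost of $E$. Moreover
\[
Da_\ep-Da_\ep^T=2c\,\De t_\ep\,J,\qquad\De t_\ep=m_\ep^{\rm out}-m_\ep^{\rm in}.
\]
Here $m_\ep^{\rm out}$ and $m_\ep^{\rm in}$ are uniform measures of mass $\kappa\ep^2$ on the circles $\varrho=\ep/4$ and $\varrho=e^{-\Lambda}\ep/4$. The first one is a rescaling of a fixed periodic measure in $H^{-1}_{\rm loc}$, so $m_\ep^{\rm out}\to\kappa$ strongly in $H^{-1}_{\rm loc}$. Extracting a subsequence, let
\[
\zeta:=\lim u_\ep\De t_\ep=-\lim Du_\ep\nabla t_\ep\quad\text{in }\D'(Q).
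\]
By \eqref{Cor}, $\nu=2cJ\zeta$.

We now build the test field. In the cell, let $\phi$ be radial, with $\De\phi=2t_\ep$ and $\phi=0$ for $\varrho=\ep/4$. Then $\phi'=\varrho\,\bar t$, where $\bar t(\varrho)$ is the mean of $t_\ep$ on the disc of radius $\varrho$, and $0\le\bar t-t_\ep\le1/(2\Lambda)$. It follows that:
\begin{itemize}
\item $D^2\phi=t_\ep P+O(1/\Lambda)$, and $D^2\phi=P$ in the inner disc;
\item $|D^3\phi|\le C/(\Lambda\varrho)$ outside the inner disc;
\item $|D^k\phi|\le C\ep^{2-k}/\Lambda$ for $\varrho>\ep/4$ and $k\le3$.
\end{itemize}
Let $\phi_\ep$ be $\phi$ cut off between $\varrho=\ep/3$ and $\varrho=\ep/2$, and extended by periodicity. For $\eta=P\eta$, set
\[
y_\ep:=\De\phi_\ep\,\eta-D^2\phi_\ep\,\eta .
\]
This field is divergence free and Lipschitz, and $y_\ep\wto0$ in $H^1_{\rm loc}$. It equals $\eta$ on the inner circles, and is $O(1/\Lambda)$ on the outer ones.

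We have $\nabla\De\phi_\ep=2\nabla t_\ep+O(\ep)$. Since $\dv u_\ep=0$, we also have
\[
Du_\ep:D(D^2\phi_\ep\,\eta)=\dv\big(Du_\ep\,D^2\phi_\ep\,\eta\big)\to0 .
\]
Hence $Du_\ep:Dy_\ep\to-2\zeta\cdot\eta$. The second term of \eqref{test} is equal to
\[
2c\,\De t_\ep\,Ju_\ep\cdot y_\ep+\dv\big((a_\ep\cdot u_\ep)y_\ep-(a_\ep\cdot y_\ep)u_\ep\big).
\]
The divergence tends to $0$, and
\[
\De t_\ep\,Ju_\ep\cdot y_\ep=\De t_\ep\,Ju_\ep\cdot\eta+m_\ep^{\rm out}Ju_\ep\cdot(y_\ep-\eta)\to J(\zeta-\kappa u)\cdot\eta .
\]
So \eqref{test} gives $(P-cJ)\zeta=-c\kappa Ju$. Since $J^2=-P$,
\[
\nu=2cJ\zeta=\frac{2c^2\kappa}{1+c^2}(P+cJ)u=Eu .
\]

\step{Second}{Decomposition of a matrix.}
Let $\Ga$ be a constant matrix satisfying \eqref{adm}. In a suitable orthonormal basis, its symmetric part is ${\rm diag}(s_i)$. Let $(a_{ij})$ be its skew part. Condition \eqref{adm} gives $s_i^2+\sum_ja_{ij}^2\le s_i$. With $P_{ij}$, $J_{ij}$ associated with the pair $(e_i,e_j)$,
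\[
\Ga=\sum_{i<j}\big(a_{ij}^2P_{ij}+a_{ji}J_{ij}\big)+\sum_i\Big(s_i-\sum_ja_{ij}^2\Big)e_i\otimes e_i .
\]
This is a sum of at most six elementary matrices. The total cost is at most $N(N-1)+\sum_is_i\le N^2$. Note also that \eqref{adm} is the convex condition $\|2\Ga-I\|\le1$.

\step{Third}{Approximation.}
We use the following diagonal argument twice. Suppose that $v^n\to v$ strongly in $L^2$, and that $(v^n,\Ga^n\mu^n)$ is generated by $v^n_\ep$, with
\[
\limsup_\ep\|v^n_\ep-v^n\|_{L^2}^2\le N^2\mu(\Om),\qquad\lim_n\,\limsup_\ep\|v^n_\ep-v^n\|_{L^1}=0 .
\]
Let $u^n_f$ be the corresponding limit velocities. Up to a subsequence, $u^n_f\wto u_f$ for all $f$. If
\begin{equation}\label{stab}
\Ga^nu^n_f\,\mu^n\to\Ga u_f\,\mu\quad\text{in }\D'(\Om)\text{ for all }f,
\end{equation}
then a diagonal sequence generates $(v,\Ga\mu)$ and satisfies \eqref{cost}. Indeed, the maps $f\mapsto(u_\ep,(Du_\ep)^Tv_\ep)$ are linear and uniformly bounded, and pointwise weak convergence of such maps is metrizable. No uniqueness for \eqref{Bri} is needed here.

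Assume first that $\mu\in H^{-1}(\Om)$ has compact support. Mollify $\Ga\mu$ and $\mu$, and then average on the cubes $Q$ of a fine grid. By convexity, $\Ga\mu$ is a strong limit in $H^{-1}$ of fields $\sum_Qm_Q\Ga_Q1_Q$, with $\Ga_Q$ satisfying \eqref{adm} and $\sum_Qm_Q|Q|=\mu(\Om)$.

Decompose $m_Q\Ga_Q=\sum_kE_k$ by the second step. For small $\theta>0$, replace this matrix by $\theta^{-1}E_k$ on disjoint unions of small boxes, each union being periodically distributed in $Q$ with volume fraction $\theta$, and by $0$ elsewhere. The integral of the cost does not change. As the period tends to $0$, the new field converges to the old one weakly-$*$ in $L^\infty$, hence strongly in $H^{-1}$.

We thus obtain fields $\Ga^n\mu^n$ of the type treated in the first step, converging to $\Ga\mu$ strongly in $H^{-1}$. Their total cost is at most $N^2\mu(\Om)$, and the volume of their boxes tends to $0$. Choose $v^n\in C^\infty_c(\Om)^N$ converging to $v$ in $L^2$. The $L^1$ condition follows from the Cauchy--Schwarz inequality, and \eqref{stab} from (P2). The diagonal argument applies.

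For a general $\mu$, take $K_n$ as in (P3), and set $v^n=v$, $\Ga^n=\Ga$, $\mu^n=1_{K_n}\mu$. These pairs have just been generated. By \eqref{gen}, \eqref{ineq} and \eqref{adm}, the sequence $1_{K_n}\Ga u^n_f$ is bounded in $L^2(\mu)$. Testing with bounded fields supported in a fixed $K_m$ and using (P2), we see that its weak limit is $\Ga u_f$. This gives \eqref{stab}. \qed

\medskip
The next statement shows that every asymptotic behaviour of \eqref{Sto}, with arbitrarily large drifts, already occurs under an $L^p$ bound with $p<2$.

\begin{Cor}\label{c.p}
Let $\tilde v_n\in L^\infty(\Om)^N$ be any sequence. There are $v_n\in L^\infty(\Om)^N$, tending to $0$ in $L^p$ for every $p<2$, such that the corresponding solutions of \eqref{Sto} satisfy $u_n-\tilde u_n\wto0$ in $V$ for every $f$.
\end{Cor}

\begin{proof}
By metrizability, it suffices to approximate the solution operator of one fixed drift $\tilde v$ by those of drifts with small $L^{2-1/n}$-norm, for any given $n$. This operator is weakly continuous under bounded a.e. convergence of the drift, so we may assume that $\tilde v\in C^\infty_c(\Om)^N$. For $\delta>0$, the field $D\tilde v-D\tilde v^T+\delta I$ has the form $\Ga\mu$, with \eqref{adm} and $\mu=C_\delta\,dx$. Theorem~\ref{t.clo} generates $(0,\Ga\mu)$ by drifts tending to $0$ in every $L^p$, $p<2$. The limit problem has a unique solution, which tends to $\tilde u$ as $\delta\to0$.
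\end{proof}

\subsection{Counter-examples to uniqueness}
Neither the condition on $v$ nor, in dimension three, the condition on $\mu$ can be dropped from Theorem~\ref{t.Sto} $ii)$. For the scalar equation, non-uniqueness of distributional solutions was shown in \cite{BC1}.

\begin{Pro}\label{p.nonu}
In each of the following cases there are an admissible pair and a right-hand side for which \eqref{Bri} has infinitely many solutions satisfying \eqref{ineq}:
\[
\text{\rm(a) }N\in\{2,3\}\text{ and }\mu=0;\qquad\text{\rm(b) }N=3,\ v=0\text{ and }\mu\in L^1(\Om).
\]
\end{Pro}

\begin{proof}
We construct coefficients and a solution $u$, all supported in an arbitrarily small ball, whose energy defect
\[
\langle f,u\rangle-\int|Du|^2dx-\int\Ga u\cdot u\,d\mu
\]
is $-1$, or $+1$. This suffices. Place the two versions $u^-$, $u^+$ in disjoint balls and add the coefficients. By Theorems~\ref{t.clo} and~\ref{t.Sto}, the problem solved by $u^-$ has another solution, which satisfies \eqref{ineq}. The difference $z\ne0$ solves the homogeneous problem. For small $|t|$, the fields $u^++tz$ solve the same problem and satisfy \eqref{ineq}.

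Take $h\in C^\infty_c(-1,1)$ with $\int h=1$. Take a smooth $\chi$, equal to $1$ near $0$ and to $0$ on $[\delta,\infty)$, with $\delta$ small. Functions containing the factor $\chi(x_1)$ are extended by $0$ for $x_1\le0$.

\smallskip\noindent(a) Let $N=2$ and $k(s):=|\ln s|^{2/5}$. Let $n$ be positive, $1$-homogeneous and smooth outside $0$, with $n=x_1$ for $|x_2|\le x_1$. Let $\phi$ be $x_2\,k(n(x))$, cut off away from $B_{2\delta}$. Then $\phi\in H^2$, so $u:=(\partial_2\phi,-\partial_1\phi)\in V$. In the sector $|x_2|<x_1<\delta$ we have $u=(k,-k'x_2)$ with $k=k(x_1)$. Set
\[
\theta:=\frac{kx_2}{x_1},\qquad v:=v_1e_1,\qquad v_1:=\frac{\chi(x_1)\,h(\theta)}{x_1k}.
\]
Then $\int|v|^2dx\le C\int_0^\delta dx_1/(x_1k^3)<\infty$. Outside the origin, a direct computation gives
\[
g:=\Div(v\otimes u)+(Du)^Tv=\Big(\frac{\chi'h(\theta)}{x_1}-\partial_2(\theta v_1)\Big)e_1 .
\]
This also holds in $\D'$. Indeed, replacing $\chi$ by $\chi(x_1)(1-\chi(jx_1))$ creates an extra term whose $L^1$-norm is at most $C/k(\delta/j)\to0$.

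So $g\in H^{-1}$. Since $\partial_2u_1=0$ in the sector, $\langle g,u\rangle=\int_0^\delta\chi'=-1$. With $f:=-\De u+g$ the defect is $-1$. Changing $v$ to $-v$ and $g$ to $-g$ gives $+1$. For $N=3$, multiply $(u,0)$ by $\zeta_1(x_3)$ and $(v,0)$ by $\zeta_2(x_3)$, where $\zeta_1,\zeta_2$ are smooth with small supports, $\int\zeta_2=1$, and $\zeta_1=1$ near the support of $\zeta_2$.

\smallskip\noindent(b) Let $a:=9/20$, $b:=7/4$, and
\[
\phi:=x_1^{1-a}x_2,\qquad\psi:=x_3/x_1,\qquad\theta:=\phi/x_1^b .
\]
Let $u$ be the curl of $\phi\nabla\psi$ multiplied by an angular and a radial cut-off, both equal to $1$ in the cone $|x_2|,|x_3|\le x_1\le\delta$. Then $|Du|\le C|x|^{-a-1}$, so $u\in V$. In the cone, $u=\nabla\phi\times\nabla\psi$ and $u_1=x_1^{-a}\ge1$. Set
\[
p:=\chi(x_1)\,x_1^{-b}\,h(\theta)\,h(\psi).
\]
Its support lies in the cone, and has sections of area $O(x_1^{a+b})$. Differentiating in the coordinates $(x_1,\phi,\psi)$ gives $\nabla p=g-m$, where
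\[
g=\Big(\chi'x_1^{-b}h(\theta)h(\psi)-\partial_2\big(b\,\chi\,x_1^{a-2}\,\theta h(\theta)h(\psi)\big)\Big)e_1,\qquad m=-p_\phi\nabla\phi-p_\psi\nabla\psi .
\]
We have $m\cdot u=0$ and $|m|\le Cx_1^{1-a-2b}$. Integrating over the sections, we find:
\begin{itemize}
\item $p\in W^{1,1}$ and $m\in L^1$, because $b<2$;
\item $g\in H^{-1}$, because $3a+b>3$;
\item $\tilde m:=|m|\,u/|u|^2\in L^{6/5}\subset H^{-1}$, because $7b<11+5a$.
\end{itemize}
As before, $\langle g,u\rangle=-1$. Define
\[
\mu:=2|m|\,dx,\qquad\Ga\mu:=\frac{|m|\,I+m\otimes u-u\otimes m}{|u|^2}\,dx .
\]
Since $|u|\ge1$ on the support of $m$, condition \eqref{adm} holds. Moreover $\Ga u\,\mu=\tilde m+m$, and $\int\Ga u\cdot u\,d\mu=\int\tilde m\cdot u\,dx<\infty$. Thus $u$ solves \eqref{Bri} with $f:=-\De u+\tilde m+g$, and its defect is $-1$. Changing $p$ to $-p$ gives $+1$.
\end{proof}

\end{document}
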